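# Threshold rules are near-optimal among all online policies in dynamic matching with general utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet, Reiman, Shah, Wein and Wu studied a dynamic matching market with random match utilities and impatient agents. For heavy-tailed utilities they optimized within two classes of threshold policies, and left open whether other policies, such as batching, do better. We prove that a static utility threshold earns at least $1-\sqrt{2\ln 2/N}$ times the optimum over all online policies, where $N$ is the market size. This holds for every utility distribution with finite mean, in balanced and unbalanced markets. The order $N^{-1/2}$ is sharp, and it improves to $O(1/N)$ for regularly varying tails. For markets with any number of agent types and correlated utilities, we give a policy that matches only on arrival and has guarantee $(1-N^{-1/2})^2$.

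## 1. The model and previous results

Buyers (side 1) and sellers (side 2) arrive in independent Poisson streams of rates $\lambda_1,\lambda_2$. An unmatched agent of side $i$ abandons at rate $\eta_i>0$. Put
$$N_i=\lambda_i/\eta_i,\qquad N=\min_i N_i,\qquad \lambda_*=\min_i\lambda_i .$$
Each buyer–seller pair has a utility $V\ge0$, revealed when the later of the two arrives. Unless stated otherwise, utilities are i.i.d. with distribution function $F$ and $0<\mathbb EV<\infty$. The market starts empty, and $X_i(t)$ is the population of side $i$.

An *online policy* may match any present buyer and seller at any time, using the whole history and independent randomization. It does not see future arrivals, and it learns of an abandonment only after the agent has left. A policy is *arrival-only* if every match is made at the arrival of one of its two agents. Let $U_T(\pi)$ be the expected utility per unit time of policy $\pi$ on $[0,T]$, and set
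$$\mathrm{OPT}=\sup_{\pi\text{ online}}\ \limsup_{T\to\infty}U_T(\pi).$$

Write $V=F^{-1}(\xi)$, where the *rank* $\xi$ is uniform on $(0,1)$. Randomizing at atoms of $F$, we may assume that ranks are observed. For $a\in[0,\infty]$, the *threshold policy* $\mathrm{Th}(a)$ matches an arrival to its highest-ranked available partner if that rank exceeds $e^{-a}$. Otherwise the arrival waits. This is the utility threshold policy of [6], with ties randomized. Let $U(a)$ be its long-run utility rate.

### Previous results for this model

Blanchet et al. [6] take $\lambda_i=n\bar\lambda_i$ with $n\to\infty$. Let $M(k)$ be the best utility of an arrival who finds $k$ potential partners. They assume that $m(k)=\mathbb EM(k)$ is regularly varying with index $\alpha\in[0,1)$. We use the numbering of their arXiv version.

* **Light tails (their Theorem 1(i)).** If $\alpha=0$ and the market is symmetric, a population threshold policy earns $(1+o(1))\bar\lambda_1\,n\,m(n)$. The theorem asserts optimality among arrival-only policies.
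* **Heavy tails (their Theorems 1(ii), 2 and 3).** If $\alpha>0$, they find the asymptotically best policy within the class of population thresholds, and within the class of utility thresholds.

Their Theorems 2 and 3 are stated under the following hypothesis, which allows correlated utilities.

**(H)** Given the past, the law of $M(k)$ depends only on $k$ and is stochastically increasing in $k$. The function $m$ is regularly varying with index $\alpha\in(0,1)$. Moreover $M(k)/m(k)\Rightarrow Y$, where $\mathbb P(Y\le t)=\exp(-\kappa t^{-1/\alpha})$ and $\mathbb EY=1$.

Under (H), their best utility threshold earns $(C+o(1))\,n\,m(n)$. Here $C$ is the maximum of
$$\bar\lambda_2\,\mathbb E[b^\alpha Y;\,b^\alpha Y>v]+\bar\lambda_1\,\mathbb E[s^\alpha Y;\,s^\alpha Y>v]\tag{1}$$
over $v,b,s$ satisfying
$$\bar\lambda_1-\eta_1b=\bar\lambda_2-\eta_2s=\bar\lambda_2\mathbb P(b^\alpha Y>v)+\bar\lambda_1\mathbb P(s^\alpha Y>v).\tag{2}$$

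They give no convergence rates and do not determine OPT for heavy tails. They leave open whether sophisticated batching can beat the utility threshold. They also list a complete treatment of unbalanced markets, and of multiple classes, as open.

### Related results

Later work treats finitely many types with *deterministic* type-dependent rewards. Aveklouris et al. [5] prove asymptotic optimality of discrete-review policies. He, Wei and Xu [10] obtain the ratio $1-O(n^{-1/2})$, and $1-O(1/n)$ under a general position condition, with instance-dependent constants. Arnosti et al. [4] obtain the optimal ratio $1/2$ against the omniscient benchmark at every market size. These results do not determine OPT here, where each pair has its own random utility and a thicker market therefore offers better matches.

## 2. New results

Let $w>0$ be the unique solution of
$$w=N\,\mathbb E(V-w)^+ .$$

**Theorem 1.** For all arrival rates, abandonment rates and $F$,
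$$\sup_aU(a)\ \ge\ \max\Big\{1-\sqrt{\tfrac{2\ln2}{N}},\ \sqrt{F(w)}\Big\}\cdot\mathrm{OPT}.$$

The first guarantee also holds at all utility levels at once. For every online policy and horizon there is one $a$ such that, for every $t$, $\mathrm{Th}(a)$ makes matches of utility above $t$ at a long-run rate at least $1-\sqrt{2\ln 2/N}$ times that policy's rate.

No regular variation is assumed. In the standard examples, the second guarantee is as follows.

* If $1-F$ is regularly varying with index $-\beta<-1$, Karamata's theorem [7] gives $\mathbb E(V-w)^+\sim w(1-F(w))/(\beta-1)$. So the relative loss is at most $(\beta-1+o(1))/(2N)$.
* For Pareto utilities with shape $\beta$ and $N\ge\beta-1$, the guarantee is $\sqrt{1-(\beta-1)/N}$.
* For exponential utilities and $N\ge e$, it is at least $\sqrt{1-(\ln N)/N}$.

For instance, in the Pareto market simulated in [6], with $\beta=2$ and $N=1000$, the best threshold earns at least 99.94% of OPT.

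The next result shows that the specific policies of [6] are asymptotically optimal among all online policies.

**Theorem 2.** Let $\lambda_i=n\bar\lambda_i$ and $n\to\infty$.

(a) If utilities are i.i.d. and $m$ is slowly varying, then $\mathrm{OPT}\le(1+o(1))\lambda_*\,m(n)$.

(b) Under (H), with no further independence assumption, $\mathrm{OPT}\le(C+o(1))\,n\,m(n)$.

**Theorem 3 (sharpness).** Let $\lambda_1=\lambda_2=n$ and $\eta_1=\eta_2=1$, and let $V$ be uniform on $(0,1)$. There is $c>0$ such that, for all large $n$,
$$\sup_aU(a)\le(1-c/\sqrt n)\,\mathrm{OPT}.$$

Finally, consider a *multi-type market* with a finite set of types and rates $\lambda_i,\eta_i$. The market need not be bipartite. An arrival of type $j$ draws an observed context $\zeta$, independently of the past, from a law depending on $j$. Given $\zeta$, its utilities with the agents present are independent of each other and of the past, with law $F^\zeta_{ij}$ for a partner of type $i$. Utilities are nonnegative with finite unconditional means. Incompatible pairs have utility zero.

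**Theorem 4.** In every multi-type market with $N=\min_i\lambda_i/\eta_i>1$, the supremum of the utility rates of arrival-only policies is at least $(1-N^{-1/2})^2\,\mathrm{OPT}$. It suffices to use one static price and one sample size per type, with randomized tie-breaking.

This guarantee does not depend on the number of types or on the utility laws.

**Scope.** All results use exponential patience and unobserved departure times. We prove sharpness of the order $N^{-1/2}$ for static thresholds, but not of the order $1/N$ for heavy tails.

**Ideas taken from elsewhere.** Charging a match to its later agent, combined with flow balance, appears in the linear programs of Aouad and Saritaç [3] and Collina et al. [9]. Bounding matching opportunities through the mean pool size is used for unweighted markets in [1, 2]. The chain in Section 4 is the probabilistic matching system of Büke and Chen [8]. Ranking matches by reward minus static values also appears in [4], and comparisons with independent queues appear in [9, 11]. The main new tools here are the Laplace transform bound of Lemma 6 and the comparison of Lemma 7.

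## 3. An upper bound for every online policy

Fix a policy and a horizon $T$. The population $X_i(t)$ is at most the number of side-$i$ agents whose patience has not expired. That number is Poisson with mean less than $N_i$. We call this *Poisson domination*.

Let $\mu$ be the expected number of matches per unit time, and let $\bar x_i=T^{-1}\int_0^T\mathbb EX_i(t)\,dt$. Abandonments have intensity $\eta_iX_i(t)$ under every online policy, so
$$\lambda_i=\mu+\eta_i\bar x_i+\mathbb EX_i(T)/T .$$
With positive probability the only arrival in $[0,T]$ is a side-$i$ agent who is still present at $T$, so $\mathbb EX_i(T)>0$. Hence
$$\mu<\lambda_*,\qquad \bar x_i\le x_i(\mu):=(\lambda_i-\mu)/\eta_i.\tag{3}$$

For $\theta\in[0,\infty]$, let $\rho(\theta)$ be the expected number of matches per unit time with rank above $e^{-\theta}$. Put $\theta(t)=-\ln F(t)$. Since $V>t$ exactly when $\xi>F(t)$,
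$$U_T(\pi)=\int_0^\infty\rho(\theta(t))\,dt.\tag{4}$$
Define
$$\varphi_\mu(\theta)=\lambda_2\big(1-e^{-\theta x_1(\mu)}\big)+\lambda_1\big(1-e^{-\theta x_2(\mu)}\big),\qquad
\Phi(\mu)=\int_0^\infty\min\{\mu,\varphi_\mu(\theta(t))\}\,dt.$$
The function $\Phi$ is bounded, because $1-F^x\le\max(1,x)(1-F)$.

**Lemma 5.** We have $\rho(\theta)\le\min\{\mu,\varphi_\mu(\theta)\}$ for all $\theta$. Consequently $\mathrm{OPT}\le\sup_{0\le\mu<\lambda_*}\Phi(\mu)$.

*Proof.* Clearly $\rho(\theta)\le\mu$, which also settles $\theta=\infty$. Let $\theta$ be finite, and charge each match to its later-arriving agent, whenever the match is made. The other agent was present at that arrival. So an agent can be charged a match of rank above $e^{-\theta}$ only if it saw such a partner on arrival, and each agent is charged at most once.

The expected number of sellers who see such a partner is
$$\lambda_2\int_0^T\mathbb E\big(1-e^{-\theta X_1(t)}\big)\,dt\le\lambda_2T\big(1-e^{-\theta\bar x_1}\big),$$
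by Jensen's inequality. Add the corresponding bound for buyers, and use (3) and (4). ∎

## 4. Proof of Theorem 1

### 4.1 The threshold chain

Fix $a\in[0,\infty)$ and put $q=e^{-a}$. Under $\mathrm{Th}(a)$, the pair $(X_1,X_2)$ is a Markov chain. In state $(k,l)$, the two coordinates increase at rates $\lambda_1q^l$ and $\lambda_2q^k$. They decrease at rates
$$d_1(k)=\eta_1k+\lambda_2(1-q^k),\qquad d_2(l)=\eta_2l+\lambda_1(1-q^l).$$
Detailed balance holds for the law
$$\mathbb P(X_1=k,X_2=l)\ \propto\ q^{kl}\prod_{j=1}^k\frac{\lambda_1}{d_1(j)}\prod_{j=1}^l\frac{\lambda_2}{d_2(j)}.\tag{5}$$
These weights are at most $N_1^kN_2^l/(k!\,l!)$. So (5) is the stationary law, and its moments are finite and continuous in $a$. Expectations in this subsection refer to it.

Let $r(a)$ be the stationary match rate, and let $\rho_a$ be the stationary version of $\rho$. Flow balance gives $r(a)=\lambda_i-\eta_i\mathbb EX_i$. Thus $r$ is continuous and $r(0)=0$. Also
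$$\rho_a(\theta)=\begin{cases}\lambda_2\,\mathbb E(1-e^{-\theta X_1})+\lambda_1\,\mathbb E(1-e^{-\theta X_2}),&\theta\le a,\\ r(a),&\theta\ge a.\end{cases}\tag{6}$$

**Lemma 6.** For $i=1,2$ and $0\le\theta<\infty$,
$$\mathbb Ee^{-\theta X_i}\le\exp\Big(-\frac{\lambda_i(1-e^{-\theta})-\theta\,r(a)}{\eta_i}\Big).$$

The right side is the Laplace transform of a Poisson$(N_i)$ variable minus the constant $r(a)/\eta_i$. In this sense, matching lowers the mean population without adding downward fluctuation.

*Proof.* By symmetry take $i=1$. For bounded $f$, detailed balance in the two coordinates gives
$$\mathbb E[d_1(X_1)f(X_1)]=\lambda_1\mathbb E[q^{X_2}f(X_1+1)],\qquad
\mathbb E[d_2(X_2)f(X_1)]=\lambda_2\mathbb E[q^{X_1}f(X_1)].$$
Subtracting,
$$\mathbb E\big[(\eta_1X_1-\eta_2X_2-\lambda_1+\lambda_2)f(X_1)\big]=\lambda_1\mathbb E\big[q^{X_2}(f(X_1+1)-f(X_1))\big].$$
The first factor on the left has mean zero. The left side therefore equals
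$$\eta_1\operatorname{Cov}(X_1,f(X_1))-\eta_2\operatorname{Cov}(X_2,f(X_1)).$$

Take $f(k)=e^{-\theta k}$ and put $\psi(\theta)=\mathbb Ee^{-\theta X_1}$. By (5), raising $k$ by one reweights the conditional law of $X_2$ by the nonincreasing function $l\mapsto q^l$. So $\mathbb E[X_2\mid X_1=k]$ is nonincreasing in $k$, and $\operatorname{Cov}(X_2,f(X_1))\ge0$. Using $q^{X_2}\le1$, we get
$$\eta_1\big(-\psi'(\theta)-\psi(\theta)\,\mathbb EX_1\big)\ge-\lambda_1(1-e^{-\theta})\psi(\theta).$$
Since $\eta_1\mathbb EX_1=\lambda_1-r(a)$, this says
$$-\eta_1(\ln\psi)'(\theta)\ge\lambda_1e^{-\theta}-r(a).$$
Integrate from $0$ to $\theta$. ∎

Because $1-e^{-\theta}\ge\theta e^{-\theta/2}$, it follows that
$$\mathbb Ee^{-\theta X_i}\le\exp\Big(-\theta\,\frac{e^{-a/2}\lambda_i-r(a)}{\eta_i}\Big)\qquad(0\le\theta\le a).\tag{7}$$

### 4.2 Comparison at every level

**Lemma 7.** Let $0\le\mu<\lambda_*$, $0<a_0<\infty$ and $0<\gamma\le e^{-a_0/2}$.

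(a) If $a\le a_0$ and $r(a)\le\gamma\mu$, then $\rho_a(\theta)\ge\gamma\varphi_\mu(\theta)$ for all $\theta\le a$.

(b) If $r(a_0)\ge\gamma\mu$, then some $a\le a_0$ satisfies $\rho_a(\theta)\ge\gamma\min\{\mu,\varphi_\mu(\theta)\}$ for all $\theta$. In particular, $U(a)\ge\gamma\Phi(\mu)$.

*Proof.* (a) We have $e^{-a/2}\lambda_i-r(a)\ge\gamma(\lambda_i-\mu)$. So (7) gives $\mathbb Ee^{-\theta X_i}\le e^{-\gamma\theta x_i(\mu)}$. Now use (6) and the inequality $1-e^{-\gamma y}\ge\gamma(1-e^{-y})$.

(b) By continuity, choose $a\le a_0$ with $r(a)=\gamma\mu$. Part (a) covers $\theta\le a$. For $\theta\ge a$ we have $\rho_a(\theta)=\gamma\mu$. Integrate as in (4). ∎

### 4.3 The distribution-free guarantee

Let $\varepsilon=\sqrt{2\ln2/N}$. We may assume $\varepsilon<1$. Take $a_0=\varepsilon$ and $\gamma=1-\varepsilon\le e^{-a_0/2}$.

Suppose that $r(a_0)<\gamma\lambda_*$. Then $e^{-a_0/2}\lambda_i-r(a_0)\ge\varepsilon\lambda_i/2$. By (7), under $\mathrm{Th}(a_0)$,
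$$\mathbb Ee^{-a_0X_i}\le e^{-\varepsilon^2N/2}=\tfrac12\qquad(i=1,2).$$
Then (6) gives $r(a_0)\ge(\lambda_1+\lambda_2)/2\ge\lambda_*$, a contradiction.

So $r(a_0)\ge\gamma\lambda_*$, and Lemma 7(b) applies to every $\mu<\lambda_*$. Together with Lemma 5, this proves the first guarantee and its form at all utility levels.

### 4.4 The guarantee $\sqrt{F(w)}$

We have $F(w)<1$ because $\mathbb E(V-w)^+>0$, and we may assume $F(w)>0$. Take
$$a_0=-\ln F(w),\qquad \gamma=e^{-a_0/2}=\sqrt{F(w)}.$$
The function $\mu\mapsto\varphi_\mu(a_0)-\mu$ is continuous and decreasing on $[0,\lambda_*]$. It is positive at $0$. It is negative at $\lambda_*$: if, say, $\lambda_*=\lambda_2$, then $x_2(\lambda_*)=0$ and $\varphi_{\lambda_*}(a_0)<\lambda_2$. Let $\mu_0$ be its root.

First, $r(a_0)\ge\gamma\mu_0$. Otherwise Lemma 7(a) would give the contradiction
$$r(a_0)=\rho_{a_0}(a_0)\ge\gamma\varphi_{\mu_0}(a_0)=\gamma\mu_0 .$$
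By Lemma 7(b), $\sup_aU(a)\ge\gamma\Phi(\mu)$ for every $\mu\le\mu_0$. It remains to show that $\Phi(\mu)\le\Phi(\mu_0)$ for $\mu>\mu_0$.

Let $v=F^{-1}(F(w))\le w$. Then $\theta(t)\le a_0$ exactly when $t\ge v$. So
$$\Phi(\mu)\le v\mu+\int_v^\infty\varphi_\mu(\theta(t))\,dt,$$
with equality at $\mu=\mu_0$. For $\theta\le a_0$,
$$-\partial_\mu\varphi_\mu(\theta)\Big|_{\mu_0}
=\theta\Big(\frac{\lambda_2e^{-\theta x_1(\mu_0)}}{\eta_1}+\frac{\lambda_1e^{-\theta x_2(\mu_0)}}{\eta_2}\Big)
\ge\theta\,\frac{\lambda_1+\lambda_2-\mu_0}{\max_i\eta_i}
\ge\theta\,\frac{\max_i\lambda_i}{\max_i\eta_i}\ge N\theta .$$
The function $\varphi_\mu(\theta)$ is concave in $\mu$, and $\theta(t)\ge1-F(t)$. Hence, for $\mu>\mu_0$,
$$\Phi(\mu)-\Phi(\mu_0)\le(\mu-\mu_0)\big(v-N\,\mathbb E(V-v)^+\big)\le0,$$
where the last step uses $v\le w$. Lemma 5 now completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

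**(a)** Let $k=\lceil\max_iN_i\rceil$. Splitting the integral defining $\Phi$ at $m(k)$, Lemma 5 gives
$$\mathrm{OPT}\le\lambda_*m(k)+(\lambda_1+\lambda_2)\,\mathbb E(M(k)-m(k))^+ .$$
Let $M'$ be an independent copy of $M(k)$. By Jensen's inequality,
$$\mathbb E(M(k)-m(k))^+\le\mathbb E(M(k)-M')^+=m(2k)-m(k).$$
Slow variation gives $m(2k)-m(k)=o(m(n))$ and $m(k)\sim m(n)$.

**(b)** Take any sequence of policies and horizons, with utility rates $U_n$ and match rates $nu_n$. Passing to a subsequence, assume $u_n\to u\in[0,\min_i\bar\lambda_i]$. Put $b=(\bar\lambda_1-u)/\eta_1$ and $s=(\bar\lambda_2-u)/\eta_2$.

Fix $v>0$ and let $G_n(k)=\mathbb E(M(k)-v\,m(n))^+$, with $G_n(0)=0$. A match is worth at most $v\,m(n)+(M-v\,m(n))^+$, where $M$ is the best utility its later agent saw on arrival. Therefore
$$\frac{U_n}{n\,m(n)}\le vu_n+\frac1T\int_0^T\frac{\bar\lambda_2\,\mathbb EG_n(X_1(t))+\bar\lambda_1\,\mathbb EG_n(X_2(t))}{m(n)}\,dt.\tag{8}$$

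The variables $M(k)/m(k)$ are nonnegative, have mean one, and converge in law to a variable of mean one. So they are uniformly integrable, and
$$\frac{G_n(\lceil nx\rceil)}{m(n)}\to g(x):=\mathbb E(x^\alpha Y-v)^+=\int_v^\infty\big(1-e^{-\kappa xt^{-1/\alpha}}\big)\,dt .$$
The convergence is uniform on compact sets, because the functions are monotone and $g$ is continuous.

Potter's bound [7] gives $G_n(k)\le m(k)=O(m(n)\,k/n)$ uniformly for $k\ge n$. By Poisson domination, the events $X_i(t)>Kn$ therefore contribute $o(1)$ to (8) when $K$ is a large constant. Since $g$ is increasing and concave, Jensen's inequality and (3) give
$$\limsup_n\frac{U_n}{n\,m(n)}\le vu+\int_v^\infty H_u(t)\,dt,\qquad
H_u(t)=\bar\lambda_2\mathbb P(b^\alpha Y>t)+\bar\lambda_1\mathbb P(s^\alpha Y>t).$$

As $H_u$ is nonincreasing, the infimum of this bound over $v>0$ is
$$\Psi(u)=\int_0^\infty\min\{u,H_u(t)\}\,dt .$$
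If $0<u<\min_i\bar\lambda_i$, there is $v$ with $H_u(v)=u$. Then $(v,b,s)$ satisfies (2), and $\Psi(u)$ equals (1). So $\Psi(u)\le C$. By dominated convergence $\Psi$ is continuous, so the same bound holds at the endpoints. ∎

**Remark.** We have not used Lemma 2 of [6], which states the bound $\bar\lambda n\,m(\bar\lambda n/\eta)$ for arrival-only policies in the symmetric market. That bound overlooks the gain from choosing which arrivals to match, and it fails for $\alpha$ near 1. Indeed, when $\bar\lambda=\eta=1$ it would give $C\le1$, whereas
$$C=\max_{0<x<1}\frac{2x^\alpha}{\Gamma(1-\alpha)}\int_0^{\ln(2/(1+x))}t^{-\alpha}e^{-t}\,dt\longrightarrow2\qquad(\alpha\uparrow1).$$
For i.i.d. utilities, part (a) supplies the upper bound needed for their Theorem 1(i).

## 6. Proof of Theorem 3

We show that letting the threshold depend on the current imbalance gains order $\sqrt n$.

Consider threshold policies whose parameter $a$ may depend on the state $(X_1,X_2)$. By Poisson domination, each has a stationary law with all moments finite, and we work under that law. Set
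$$b=\frac{X_1}{\sqrt n},\qquad s=\frac{X_2}{\sqrt n},\qquad z=b-s,\qquad u=\frac{b+s}2,\qquad L=\frac{n-U}{\sqrt n},$$
where $U$ is the policy's utility rate. The match rate is $n-\sqrt n\,\mathbb Eu$, so $L\ge\mathbb Eu$. The total jump rate is $nR$, where $R=2+2u/\sqrt n$. Poisson domination gives $\mathbb ER\le4$ and $\mathbb ER^2=O(1)$. Let $Z$ be standard normal.

**Step 1. Always $\mathbb Ez^2\le2$. If $\mathbb Eu=O(1)$, then $z\Rightarrow Z$.**

Under each of these policies, $X_1-X_2$ increases by one at rate $n+X_2$ and decreases by one at rate $n+X_1$. Stationarity applied to $z^2$ gives $2\,\mathbb Ez^2=\mathbb ER$. Applied to $e^{itz}$ with $t$ fixed, it gives
$$\mathbb E\big[(itz+t^2R/2)e^{itz}\big]=O(n^{-1/2}).$$
If $\mathbb Eu=O(1)$, then $R\to2$ in $L^1$. The characteristic function $\chi$ of any limit law of $z$ then satisfies $\chi'(t)=-t\chi(t)$, so the limit is standard normal.

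**Step 2. The limiting loss.**

For $A>0$ define
$$\omega(z,A)=\frac{\ln(2\cosh(Az/2))}{A},\qquad
h(z,A)=\omega(z,A)+\int_0^A\big(2e^{-t\omega(z,A)}\cosh(tz/2)-1\big)\,dt .$$
Let $A(\cdot)$ be smooth, positive, and constant outside a compact set. Let $A_n(\cdot)=c_nA(\cdot)$ with $c_n\to1$. We claim that the policy with $a=A_n(z)/\sqrt n$ satisfies
$$L\to\mathbb E\,h(Z,A(Z)).\tag{9}$$

Write $A_n$ for $A_n(z)$, and put $y=u-\omega(z,A_n)$. Then $e^{-A_nb}+e^{-A_ns}=e^{-A_ny}$, so the drift of $u$ is $\sqrt n(e^{-A_ny}-1)-u$.

The first two derivatives of $z\mapsto\omega(z,A_n(z))$ are bounded uniformly in $n$. Hence $y$ has jumps of size $O(n^{-1/2})$ and drift
$$\sqrt n(e^{-A_ny}-1)-y+O(1+|z|+R).$$
Stationarity applied to $y^2$, together with the Cauchy–Schwarz inequality, gives
$$\sqrt n\,\mathbb E\big[y(1-e^{-A_ny})\big]+\mathbb Ey^2=O\big(1+(\mathbb Ey^2)^{1/2}\big).$$
We have $y(1-e^{-A_ny})\ge|y|(1-e^{-A_n|y|})\ge0$, and $A_n$ is bounded away from zero. So $\mathbb Ey^2=O(1)$ and $y\to0$ in probability. Thus $u$ is bounded in $L^2$, and Step 1 gives $(z,u)\Rightarrow(Z,\omega(Z,A(Z)))$.

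For an arrival facing $x\sqrt n$ partners, $-\sqrt n\ln(\text{best utility})$ is exponential with rate $x$. Therefore
$$L=\mathbb Eu+\mathbb E\sum_{x=b,s}\int_0^{A_n}\sqrt n\big(1-e^{-t/\sqrt n}\big)\,xe^{-tx}\,dt .$$
Each integral differs by $O(n^{-1/2})$, uniformly in the state, from the bounded quantity
$$\int_0^{A_n}txe^{-tx}\,dt=\int_0^{A_n}e^{-tx}\,dt-A_ne^{-A_nx}.$$
Finally, $e^{-tb}+e^{-ts}=2e^{-tu}\cosh(tz/2)$, and $e^{-A_nb}+e^{-A_ns}\to1$ in probability. This proves (9).

**Step 3. Near-optimal static parameters have order $n^{-1/2}$.**

Choose $a_n$ with $U(a_n)\ge\sup_aU(a)-1$. By (9) with $A\equiv1$, both $L$ and $\mathbb Eu$ are bounded under $\mathrm{Th}(a_n)$. By (6),
$$n-\sqrt n\,\mathbb Eu=r(a_n)\le2n\,(\sqrt n\,a_n)\,\mathbb Eu ,$$
so $\sqrt n\,a_n$ is bounded away from zero for large $n$.

Suppose that $\sqrt n\,a_n\to\infty$ along a subsequence, and put $q=e^{-a_n}$. Summing detailed balance in the first coordinate over the states with $\min(X_1,X_2)\ge k\ge1$ gives
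$$(1-q^k)\,\mathbb P(\min(X_1,X_2)\ge k)\le q^k .$$
This also holds for $a_n=\infty$, when one side is always empty. So $\min(b,s)\to0$ in probability.

Matches of utility above $e^{-t/\sqrt n}$ occur at rate at most $n\min\{1,\mathbb E(2-e^{-tb}-e^{-ts})\}$. By (4) and Step 1, for each fixed $K$,
$$L\ge\int_0^K\mathbb E(e^{-tb}+e^{-ts}-1)\,e^{-t/\sqrt n}\,dt\longrightarrow\int_0^K\mathbb Ee^{-t|Z|}\,dt .$$
As $K\to\infty$, the last integral tends to $\mathbb E|Z|^{-1}=\infty$. This contradicts the boundedness of $L$.

So every subsequence has a further subsequence along which $\sqrt n\,a_n\to A\in(0,\infty)$. Along it, $L\to\mathbb E\,h(Z,A)$ by (9).

**Step 4. Every constant $A$ can be improved.**

The integrand in the definition of $h$ vanishes at $t=A$. Hence
$$\partial_Ah=(1-J(z,A))\,\partial_A\omega,\qquad J(z,A)=\int_0^A2t\,e^{-t\omega(z,A)}\cosh(tz/2)\,dt .$$
From $\omega=|z|/2+A^{-1}\ln(1+e^{-A|z|})$ we see that $\partial_A\omega<0$. Direct calculation gives
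$$J(0,A)=\frac{1-\ln2}{(\ln2)^2}A^2\approx0.639A^2,\qquad\lim_{|z|\to\infty}J(z,A)=\tfrac12A^2 .$$
These two values cannot both equal 1. So $\partial_Ah(z_0,A)\neq0$ for some $z_0$.

Add to the constant $A$ a small smooth bump of the appropriate sign, supported near $z_0$. This gives a function $\tilde A$ with $\mathbb E\,h(Z,\tilde A(Z))<\mathbb E\,h(Z,A)$. By (9), along the subsequence from Step 3, the policy defined by $\tilde A$ beats $\sup_aU(a)$ by a positive multiple of $\sqrt n$.

Since the initial subsequence was arbitrary,
$$\liminf_n\frac{\mathrm{OPT}-\sup_aU(a)}{\sqrt n}>0 .$$
As $\mathrm{OPT}\le n$, Theorem 3 follows. ∎

## 7. Proof of Theorem 4

**Upper bound.** For nonnegative vectors $x$ and $p$ indexed by types, define (with $0^0=1$)
$$g_j(x,p)=\mathbb E\int_0^\infty\Big(1-\prod_iF^\zeta_{ij}(t+p_i+p_j)^{x_i}\Big)\,dt .$$
For integer $x$, this is the expected positive part of the best net utility $V-p_i-p_j$ seen by a type-$j$ arrival facing population $x$. It is nondecreasing and concave in $x$, and it vanishes at $x=0$.

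Fix an online policy $\pi$ and a horizon $T$, with time-averaged mean populations $\bar x_i<\lambda_i/\eta_i$. As in (3), type-$i$ agents are matched at rate at most $\lambda_i-\eta_i\bar x_i$. Bound each match by $p_i+p_j+(V-p_i-p_j)^+$, and charge the last term to the later agent. Jensen's inequality gives, for every $p\ge0$,
$$U_T(\pi)\le\sum_ip_i(\lambda_i-\eta_i\bar x_i)+\sum_j\lambda_jg_j(\bar x,p).$$

Put
$$\varepsilon=N^{-1/2},\qquad k_i=\lfloor(1-\varepsilon)\bar x_i\rfloor+1,\qquad c_i=(1-\varepsilon)(\lambda_i-\eta_i\bar x_i)>0 .$$
Monotonicity and concavity give $g_j(k,p)\ge(1-\varepsilon)g_j(\bar x,p)$. So, for every $p\ge0$,
$$D(p):=\sum_ip_ic_i+\sum_j\lambda_jg_j(k,p)\ge(1-\varepsilon)\,U_T(\pi).\tag{10}$$

**A static rule.** Suppose that each arrival faces a panel with $k_i$ slots of each type $i$. For a type-$j$ arrival, let $M_{ij}$ be the best utility among the type-$i$ slots. A rule $\sigma_j$ maps $(M_{ij})_i$, possibly at random, to a type or to "wait". Define
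$$\nu_i=\sum_j\lambda_j\mathbb P(\sigma_j=i),\qquad
\nu_i'=\lambda_i\,\mathbb P(\sigma_i\ne\text{wait}),\qquad
W_i=\sum_j\lambda_j\,\mathbb E[M_{ij};\sigma_j=i].$$
Maximizing pointwise shows that
$$\max_\sigma\sum_i\big(W_i+p_i(c_i-\nu_i-\nu_i')\big)=D(p).$$

Viewed as choice probabilities, the rules form a convex, weak-\* compact subset of a product of $L^\infty$ spaces. The expression being maximized is affine and weak-\* continuous in $\sigma$, and affine in $p$. By Sion's minimax theorem [12], we may exchange $\max_\sigma$ and $\inf_{p\ge0}$. With (10), this gives a rule satisfying
$$\nu_i+\nu_i'\le c_i\ \text{ for all }i,\qquad\sum_iW_i=\inf_{p\ge0}D(p)\ge(1-\varepsilon)\,U_T(\pi).\tag{11}$$

The function $D$ is continuous and all $c_i$ are positive, so the infimum is attained at some price vector $p$. The rule must then attain the maximum at this $p$. That is, it picks the largest of the values $M_{ij}-p_i-p_j$, with "wait" valued at zero, and it randomizes only at ties.

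**The policy.** Keep a pool of waiting agents of each type, and let $Q_i$ be the size of pool $i$. At each arrival, proceed as follows.

1. For each $i$, fill $\min(Q_i,k_i)$ of the type-$i$ slots with agents from pool $i$, chosen before looking at their utilities.
2. Fill the remaining slots with dummies, whose utilities are simulated from $F^\zeta_{ij}$.
3. Apply the rule. If it says "wait", the arrival joins its own pool.
4. If it selects type $i$, take the best type-$i$ slot, breaking ties uniformly. If that slot holds a real agent, make the match. If it holds a dummy, set the arrival aside and never match it.

A match between incompatible agents is replaced by setting both aside.

The panel's utilities have the same law in every state. By exchangeability, the position of the best type-$i$ slot is uniform, and independent of the maxima and of the rule's choice. So each $Q_i$ is by itself a birth–death chain, with birth rate $\beta_i=\lambda_i-\nu_i'$ and death rate
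$$d_i(y)=\eta_iy+\nu_i\min(y,k_i)/k_i .$$
In terms of its stationary law, the policy's utility rate is
$$\sum_iW_i\Big(1-\mathbb E\big(1-Q_i/k_i\big)^+\Big).\tag{12}$$

**The loss from dummies.** Fix a type and drop its index. Let $f_y=\mathbb P(Q=y)$, so that $f_y\,d(y)=\beta f_{y-1}$. By (11),
$$\beta-d(k)=\lambda-\nu-\nu'-\eta k\ \ge\ \lambda-c-(1-\varepsilon)\eta\bar x-\eta\ =\ \varepsilon\lambda-\eta\ \ge\ \eta(\sqrt N-1).$$
Hence $d(y)\le\beta$ for all $y\le k+\lfloor\sqrt N\rfloor-1$, and so
$$f_{k-1}\le f_k\le\dots\le f_{k+\lfloor\sqrt N\rfloor-1}.$$
This list has more than $\sqrt N$ terms, so $f_{k-1}\le N^{-1/2}$.

For $1\le y\le k$ we have $d(y)=d(k)\,y/k$. Thus $f_y\,y/k=\beta f_{y-1}/d(k)\ge f_{y-1}$. Setting $f_{-1}=0$,
$$\mathbb E(1-Q/k)^+=\sum_{y=0}^{k-1}f_y\,(1-y/k)\le\sum_{y=0}^{k-1}(f_y-f_{y-1})=f_{k-1}\le N^{-1/2}.$$

By (11) and (12), the policy earns at least $(1-N^{-1/2})^2\,U_T(\pi)$. Since $\pi$ and $T$ were arbitrary, Theorem 4 follows. ∎
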